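\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}

\begin{document}
\title{Exact Langevin theory of excess noise in a saturated laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardroff and Stenholm obtained Siegman's Langevin theory of excess noise as
the semi-classical limit of a linear multi-mode master equation. We let the
gain saturate and retain the memory of the atomic populations. A $c$-number
Langevin equation, coupled to discrete jumps of the populations, is then shown
to reproduce the cavity state and all statistics of the output exactly, at
every photon number $n$. For modes sharing one gain reservoir we use it to
derive the laser line at large $n$, including the exceptional points where the
Petermann factor diverges. When $N$ quasi modes coalesce, the width is of order
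$(\gamma K_N/n)^{1/(2N-1)}$, where $\gamma$ is the loss rate and $K_N$ is
finite, and the shape is universal. The Petermann-enhanced Schawlow-Townes law
is the case $N=1$.
\end{abstract}
\maketitle

\section{Introduction}

Spontaneous emission gives a laser a linewidth inversely proportional to its
photon number $n$ \cite{st}. If the cavity modes are not orthogonal, this width
is multiplied by the Petermann factor $K$ \cite{peter}. The factor has no upper
bound. It diverges at an exceptional point, where two or more modes coalesce.

The enhancement has been measured in cavities with strong output coupling and
in unstable resonators \cite{exp}. Its growth near an exceptional point was
observed in a Brillouin gyroscope \cite{wang}, and ring lasers have been
operated at such points \cite{ring}.

Siegman explained excess noise by adding noise forces to the classical wave
equation \cite{siegman}. Bardroff and Stenholm derived these forces from a
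master equation \cite{bs}. Their derivation is linear, has no memory, and needs
a complete set of quasi modes. Saturation has since been included in a two-mode
model \cite{bs2} and, by linearizing the fluctuations, in general cavities
\cite{salt}. The standard linewidth formulas diverge at an exceptional point,
and Benzaouia, Stone and Johnson posed the linewidth there as an open problem
\cite{benz}. Linear theories give a finite, squared-Lorentzian spectrum
\cite{linearep}, but do not describe a laser above threshold. Recent work on
nonlinear exceptional points computes frequency uncertainties from postulated
$c$-number equations \cite{nep,yu}; Ref.~\cite{yu} reduces these to a single
critical real coordinate. In small lasers the photon number can be described by
a Markov chain \cite{chain}, to which a phase has been added by hypothesis
\cite{phase}.

In this paper we go beyond these treatments in two steps. First we show that,
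for an inverted medium, the $c$-number Langevin description requires no
semi-classical limit. It holds exactly with saturation, hole burning and slow
populations, for any number of modes. Second, for modes that share their gain,
we derive the laser line at an exceptional point of any order $N$, and in the
surrounding region where the modes are split by about a linewidth. Here $2N-2$
real coordinates are critical at once, and the fluctuations cannot be
linearized. The two results are stated at the ends of their derivations, in
Eqs.~(\ref{eq:exact}) and (\ref{eq:main}).

\section{Master equation}
\label{sec:master}

We consider $M$ modes with annihilation operators
$\hat a=(\hat a_1,\dots,\hat a_M)^T$. The gain medium has a finite set of
states $m$, which may list the populations in any number of spatial cells. Its
polarization and its lower laser level are taken to decay rapidly. The state is
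then a set of positive field operators $\hat\rho_m$ with total trace one, and
the master equation is
\begin{align}
\frac{d}{dt}\hat\rho_m=(\mathcal L\hat\rho)_m
={}&-i[\hat a^\dagger H_m\hat a,\hat\rho_m]
+\sum_{j,k}\Gamma_{jk}\Big(\hat a_k\hat\rho_m\hat a_j^\dagger
-\tfrac12\{\hat a_j^\dagger\hat a_k,\hat\rho_m\}\Big)
+\sum_{m'}\big(w_{mm'}\hat\rho_{m'}-w_{m'm}\hat\rho_m\big)\nonumber\\
&+\sum_{m'}\sum_{j,k}\Big(L^{mm'}_{jk}\hat a_j^\dagger\hat\rho_{m'}\hat a_k
-\tfrac12L^{m'm}_{jk}\{\hat a_k\hat a_j^\dagger,\hat\rho_m\}\Big).
\label{eq:master}
\end{align}
The matrices $H_m$ are Hermitian, and $\Gamma=C^\dagger C$ describes the losses.
The rates $w_{m'm}\ge0$ describe pumping and relaxation from $m$ to $m'$. The
matrix $L^{m'm}\ge0$ describes the emission of a photon together with the
transition $m\to m'$, which is how the gain saturates. With only one state $m$
we recover the master equation of Ref.~\cite{bs}. As usual, the solution is
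defined by summing over all histories of transitions of the medium.

The output field is $\hat b=\hat b_{\rm in}+C\hat a$, with vacuum input. For a
bounded, piecewise continuous vector function $f(t)$ we write
$\hat b[f]=\int_0^tf^\dagger\hat b\,dt'$. Input-output theory \cite{io} gives
the antinormally ordered characteristic functional as
$\langle e^{\hat b[f]}e^{-\hat b[f]^\dagger}\rangle
=\sum_m{\rm Tr}\,\hat\rho^f_m(t)$, where $\hat\rho^f(0)=\hat\rho(0)$ and
\begin{equation}
\frac{d}{dt}\hat\rho^f_m=(\mathcal L\hat\rho^f)_m
+f^\dagger C\hat a\,\hat\rho^f_m-\hat\rho^f_m\,\hat a^\dagger C^\dagger f
-|f|^2\hat\rho^f_m .
\label{eq:tilt}
\end{equation}
This is also the characteristic functional of the heterodyne record, and it
determines the state of the output.

For the linewidth we shall specialize to a \emph{shared reservoir}, as is
appropriate when carrier diffusion erases spatial holes. There are $1/\epsilon$
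atoms, of which $m$ are excited. With $x=\epsilon m$ we set
\begin{equation}
L^{m-1,m}=gx\,\mathbb I,\qquad H_m=H+\tfrac12\alpha gx\,\mathbb I,\qquad
w_{m+1,m}=\frac{r(1-x)}{\epsilon},\qquad w_{m-1,m}=\frac{sx}{\epsilon},
\label{eq:shared}
\end{equation}
and all other rates to zero. Here $g>0$ is the maximal gain, $r>0$ the pump
rate, $s\ge0$ the decay rate and $\alpha$ the Henry factor \cite{henry}. The
quasi modes are the eigenvectors of $A=-iH-\Gamma/2$.

Let $\lambda$ be an eigenvalue of $A$ with a single Jordan block of size $N$ and
spectral projector $\Pi$. We define its loss rate $\gamma$ and its noise factor
$K_N$ by
\begin{equation}
\gamma=-2\,{\rm Re}\,\lambda,\qquad
(A-\lambda)^{N-1}\Pi=v\ell^\dagger,\qquad |v|=1,\qquad K_N=|\ell|^2 .
\label{eq:KN}
\end{equation}
The vectors $v$ and $\ell$ are the right and left eigenvectors. Thus $K_1$ is
the Petermann factor $K$, while for $N\ge2$ the quantity $K_N$ is the square of
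Wiersig's response strength \cite{wiersig}. Since $A+A^\dagger=-\Gamma$, we have
\begin{equation}
v^\dagger\Gamma v=\gamma,\qquad \ell^\dagger\Gamma\ell=\gamma K_N .
\label{eq:fdt}
\end{equation}

\section{Quantum Langevin equation}
\label{sec:langevin}

We represent the state by the Husimi functions
$Q^f_m(z)=\pi^{-M}\langle z|\hat\rho^f_m|z\rangle$. With
$\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial z_j^*$,
the operator correspondences are
\begin{equation}
\hat a_j^\dagger\hat\rho\to z_j^*Q,\quad \hat\rho\hat a_j\to z_jQ,\quad
\hat a_j\hat\rho\to(z_j+\bar\partial_j)Q,\quad
\hat\rho\hat a_j^\dagger\to(z_j^*+\partial_j)Q .
\end{equation}
For any gain matrix $L$ they give
\begin{subequations}
\begin{align}
\sum_{j,k}L_{jk}\hat a_j^\dagger\hat\rho\hat a_k&\to z^\dagger Lz\,Q,
\label{eq:jump}\\
-\tfrac12\sum_{j,k}L_{jk}\{\hat a_k\hat a_j^\dagger,\hat\rho\}&\to
-z^\dagger Lz\,Q-\tfrac12\sum_j
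\big\{\partial_j[(Lz)_jQ]+\bar\partial_j[(Lz)_j^*Q]\big\}.
\end{align}
\end{subequations}
The only term that changes both the field and the medium is
Eq.~(\ref{eq:jump}), and it contains no derivative. The same fact underlies
Mandel's quantum counter \cite{mandel}. It lets us keep the populations
discrete, where the usual phase-space treatment expands in their inverse size
\cite{lax}.

Collecting all terms of Eq.~(\ref{eq:tilt}), we obtain
\begin{align}
\partial_tQ^f_m={}&-\sum_j\big\{\partial_j[(A_mz)_jQ^f_m]
+\bar\partial_j[(A_mz)_j^*Q^f_m]\big\}
+\sum_{j,k}\Gamma_{jk}\partial_j\bar\partial_kQ^f_m
+\sum_{m'}\big(\tilde w_{mm'}Q^f_{m'}-\tilde w_{m'm}Q^f_m\big)\nonumber\\
&+\Big\{\sum_j\big[(f^\dagger C)_j(z_j+\bar\partial_j)
-(C^\dagger f)_j(z_j^*+\partial_j)\big]-|f|^2\Big\}Q^f_m ,
\label{eq:fp}
\end{align}
where $A_m=-iH_m+\frac12(\sum_{m'}L^{m'm}-\Gamma)$ and
$\tilde w_{m'm}=w_{m'm}+z^\dagger L^{m'm}z\ge0$.

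The first line is the forward equation of a classical Markov process. We
supplement this process with an output signal $B$ and write
\begin{subequations}
\label{eq:sde}
\begin{gather}
dz=A_mz\,dt-C^\dagger dW,\qquad dB=Cz\,dt+dW,\\
m\to m'\quad\text{at the rate}\quad w_{m'm}+z^\dagger L^{m'm}z .
\end{gather}
\end{subequations}
Here $W$ is a complex Wiener process with $dW_j\,dW_k^*=\delta_{jk}dt$ and
$dW_j\,dW_k=0$. The pair $(z,m)$ is initially distributed according to
$Q_m(z,0)$. We denote classical averages by $\E$.

The second line of Eq.~(\ref{eq:fp}) is produced by the weight
$X_t=\exp\int_0^t(f^\dagger dB-dB^\dagger f)$, which has modulus one. Indeed,
It\^o's rule gives
\begin{equation}
dX=X\big(f^\dagger dB-dB^\dagger f-|f|^2dt\big),\quad
dz_j\,dX=(C^\dagger f)_jX\,dt,\quad dz_j^*\,dX=-(f^\dagger C)_jX\,dt .
\end{equation}
Hence the density of $(z,m)$ weighted by $X_t$ obeys the whole of
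Eq.~(\ref{eq:fp}).

To see that the two solutions coincide, we compare them history by history.
Between transitions the quantum generator is quadratic in $\hat a$ and
$\hat a^\dagger$. The classical process is linear, with a survival probability
whose exponent is quadratic in $z$. If we start from a coherent state, both
solutions therefore stay Gaussian. Equation~(\ref{eq:fp}) then reduces to the
same ordinary differential equations for their parameters, so they agree.
Coherent-state projectors span a dense subspace of the trace class, and both
evolutions are bounded, so they agree for every initial operator. At a
transition they agree by Eq.~(\ref{eq:jump}).

It remains to sum over histories. Since $A_m$ takes finitely many values,
$z(t)$ and the jump rates are almost surely bounded on bounded time intervals.
Only finitely many jumps occur, and the classical probabilities of the
histories add up to one. For $f=0$ these probabilities are the traces of the
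positive quantum terms. For $f\ne0$ each quantum term is an average of a phase
factor over heterodyne records, so its trace norm is no larger. Both sums
converge absolutely, and we have proved our first result.

\emph{For every initial state, every $f$ and all $t\ge0$, the solution of
Eq.~(\ref{eq:tilt}) satisfies}
\begin{equation}
Q^f_m(z,t)\,d^{2M}z=\E\big[X_t;\ z(t)\in d^{2M}z,\ m(t)=m\big].
\label{eq:exact}
\end{equation}
\emph{The law of $(z,m)$ is thus the Husimi distribution of the laser, and the
law of $B$ is that of its heterodyne record.}

In particular, the normally ordered output correlations follow from
\begin{equation}
\langle\hat b[f]^\dagger\hat b[f]\rangle
=\E\Big|\int f^\dagger dB\Big|^2-\int|f|^2dt .
\label{eq:normal}
\end{equation}
For a linear medium, the covariance of $z$ exceeds the symmetrically ordered
one by $\mathbb I/2$. Subtracting this turns the noise matrix $\Gamma$ into
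$(L+\Gamma)/2$, the combination found in Ref.~\cite{bs}.

For the shared reservoir, the amplitude $\psi=\ell^\dagger z$ of a simple quasi
mode obeys, by Eq.~(\ref{eq:fdt}),
\begin{equation}
d\psi=\big[\lambda+\tfrac12(1-i\alpha)gx(t)\big]\psi\,dt+\sqrt{\gamma K}\,dW',
\end{equation}
where $W'$ is a scalar complex Wiener process. The enhancement of the noise
force by $K$ is therefore exact at every intensity. We now ask what this force
does to the line.

\section{Semi-classical treatment}
\label{sec:semi}

We take the shared reservoir and let $\epsilon\to0$ at fixed $g,r,s,\alpha$.
The cavity matrix $A$ may depend on $\epsilon$, but we assume that it tends to a
matrix $A_0$ with the following properties.
\begin{enumerate}
\item[(a)] The loss matrix $\Gamma_0=-(A_0+A_0^\dagger)$ is positive definite.
\item[(b)] Only one eigenvalue of $A_0$ has the largest real part, and it has a
single Jordan block, of size $N\ge1$.
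\item[(c)] The laser is above threshold: $gx_0>\gamma$ with $x_0=r/(r+s)$.
\end{enumerate}
From here on, $\gamma$, $v$, $\ell$ and $K_N$ refer to this eigenvalue of $A_0$.
The photon number and the frequency scale of the line will turn out to be
\begin{equation}
n=\frac{I_*}{\epsilon},\qquad I_*=\frac{(r+s)(gx_0-\gamma)}{g\gamma},\qquad
\Delta=\Big(\frac{\gamma K_N}{n}\Big)^{1/(2N-1)} .
\label{eq:Delta}
\end{equation}
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $A$ that tend to the
dominant one. We denote their mean by $\bar\lambda$ and their joint spectral
projector by $\Pi$. Our last assumption is that they are split by at most
$O(\Delta)$:
\begin{enumerate}
\item[(d)] The limits $\mu_k=\lim(\lambda_k-\bar\lambda)/\Delta$ exist.
\end{enumerate}
For a fixed cavity, (d) holds with all $\mu_k=0$. We also put
$p(y)=\prod_k(y-\mu_k)$ and
$\Omega=-{\rm Im}\,\bar\lambda-\alpha\,{\rm Re}\,\bar\lambda$.

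The output spectrum, summed over channels, is the Fourier transform of the
stationary correlation function
$G(t)=\langle\hat a^\dagger(0)\Gamma\hat a(t)\rangle$. Neither the choice
$C=\Gamma^{1/2}$ nor an average of the state over the global phase changes
$G$, and we make both. The letter $c$ denotes positive constants independent of
$\epsilon$.

Appendix~\ref{app:state} shows that stationary states exist. It also shows
that, in each of them, the scaled amplitude $u=\sqrt\epsilon\,z$ satisfies
\begin{subequations}
\label{eq:apriori}
\begin{gather}
\E\min_\theta\big|u-\sqrt{I_*}\,e^{i\theta}v\big|^2\to0,\label{eq:circle}\\
\E\,(|\Pi u|^2+\epsilon)^{-4}\le c,\qquad
\Prob\Big(\inf_{t\le T}|\Pi u(t)|^2\le\sqrt\epsilon\Big)\le c(1+T)\epsilon^2 .
\label{eq:inverse}
\end{gather}
\end{subequations}

Near an exceptional point the quasi modes are a singular basis. We use instead
the amplitudes
\begin{equation}
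\zeta_k=v^\dagger(A-\bar\lambda)^{k-1}\Pi u,\qquad k=1,\dots,N .
\end{equation}
For $A=A_0$ we have $\zeta_N=\ell^\dagger u$, so these are independent
coordinates on the range of $\Pi$, and $u=v$ corresponds to
$\zeta=(1,0,\dots,0)^T$. By continuity, $|\zeta|$ and $|\Pi u|$ are uniformly
comparable for small $\epsilon$. Equation~(\ref{eq:sde}) becomes
\begin{equation}
d\zeta_k=\big[\bar\lambda+\tfrac12(1-i\alpha)gx\big]\zeta_k\,dt+\zeta_{k+1}dt
-\sqrt\epsilon\,v^\dagger(A-\bar\lambda)^{k-1}\Pi C^\dagger dW ,
\label{eq:chain}
\end{equation}
where the Cayley-Hamilton theorem expresses $\zeta_{N+1}$ through the others.

The fluctuating gain multiplies all amplitudes by the same factor, so we can
remove it. We also rescale the chain, as Pinsky and Wihstutz did for nilpotent
stochastic systems \cite{pw}. With $\tau=\Delta t$ and
$D={\rm diag}(1,\Delta,\dots,\Delta^{N-1})$, we define
\begin{equation}
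Y(\tau)=\Lambda(t)^{1-i\alpha}e^{i\Omega t}D^{-1}\zeta(t),\qquad
\Lambda(t)=\Lambda(0)\exp\Big[-\int_0^t
\big(\tfrac12gx+{\rm Re}\,\bar\lambda\big)dt'\Big].
\label{eq:Y}
\end{equation}
The constant $\Lambda(0)>0$ is fixed by $|Y(0)|=1$. Note that
$\Lambda=|DY|/|\zeta|$. The phase of the prefactor can be absorbed into a new
standard Wiener process $\tilde W(\tau)$. Equation~(\ref{eq:chain}) then reads,
still exactly,
\begin{equation}
dY=J_\epsilon Y\,d\tau+\Theta\,|DY|\,\Sigma\,d\tilde W,\qquad
\Theta=\frac{\sqrt{I_*}}{|\zeta|}.
\label{eq:pre}
\end{equation}
Here $J_\epsilon$ is the companion matrix with eigenvalues
$(\lambda_k-\bar\lambda)/\Delta$. By Eq.~(\ref{eq:Delta}), the $k$th row of
$\Sigma$ is
\begin{equation}
\Delta^{N-k}(\gamma K_N)^{-1/2}\,v^\dagger(A-\bar\lambda)^{k-1}\Pi C^\dagger .
\end{equation}
In the limit $\Sigma\to\Sigma_0$ only the last row survives, and it is a unit
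vector by Eq.~(\ref{eq:fdt}). Moreover, $J_\epsilon$ tends to the companion
matrix $J$ of $p$. We are therefore led to
\begin{equation}
dY^0=JY^0d\tau+e_N|Y^0_1|\,d\beta,\qquad\text{that is,}\qquad
p\Big(\frac{d}{d\tau}\Big)Y_1^0=|Y_1^0|\,\frac{d\beta}{d\tau},
\label{eq:limit}
\end{equation}
where $e_N$ is the last unit vector and $\beta$ is a standard complex Wiener
process.

To justify this limit we fix $T$ and first control $\Theta$. It tends to one in
probability by Eq.~(\ref{eq:circle}). On the event $|\Pi u|^2>\sqrt\epsilon$,
the first bound in Eq.~(\ref{eq:inverse}) makes $\Theta^2$ uniformly integrable.
Since $\Delta\ge c\epsilon$, the second bound shows that this event persists up
to $t=T/\Delta$ with probability $1-O(\epsilon)$. By stationarity,
$\int_0^T(\Theta-1)^2d\tau\to0$ in probability.

Now solve Eq.~(\ref{eq:limit}) with $Y^0(0)=Y(0)$ and
$e_Nd\beta=\Sigma_0d\tilde W$. The two noise coefficients differ by
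\begin{equation}
(\Theta-1)|DY|\Sigma+\big(|DY|\Sigma-|Y_1|\Sigma_0\big)
+\big(|Y_1|-|Y_1^0|\big)\Sigma_0 .
\end{equation}
We stop both processes when $|Y|$ reaches a level $y_0$ or
$\int(\Theta-1)^2d\tau$ reaches one. For the stopped processes, Doob's and
Gronwall's inequalities give
\begin{equation}
\E\sup_{\tau\le T}|Y-Y^0|^2\le c\,y_0^2\Big\{o(1)
+\E\min\Big[1,\int_0^T(\Theta-1)^2d\tau\Big]\Big\}\to0 .
\end{equation}
Since $\sup|Y^0|$ is bounded in probability, we can remove the stopping by
letting $y_0\to\infty$. Hence $Y-Y^0\to0$ in probability, uniformly on $[0,T]$.

The vector $Y$ is not stationary, so we project it onto the unit sphere by
\begin{equation}
\mathcal E(Y)=Y/|Y|^{1-i\alpha}.
\end{equation}
We use the same symbol for this map on complex numbers. By Eq.~(\ref{eq:Y}),
$\mathcal E(Y)=\mathcal E(e^{i\Omega t}D^{-1}\zeta)$, whose distribution does not
depend on time. Appendix~\ref{app:limit} shows that $Z=\mathcal E(Y^0)$ is a
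diffusion with a unique invariant distribution $\nu$, and that $\nu$ has a
density. The sphere is compact, and the convergence just proved makes every
limit point of the distribution of $\mathcal E(Y)$ invariant. Therefore
$\mathcal E(Y)$ converges in law, jointly at any two times, to the stationary
process $Z$.

The field is recovered from $e^{i\Omega t}\mathcal E(\zeta_1)=\mathcal E(Y_1)$.
By Eq.~(\ref{eq:circle}), $u-\zeta_1v\to0$ and $|\zeta_1|\to\sqrt{I_*}$ in mean
square. Because $Z_1\neq0$ almost surely and $v^\dagger\Gamma_0v=\gamma$, we
find
\begin{equation}
\frac{e^{i\Omega\tau/\Delta}}{\gamma n}\,
\E\big[z^\dagger(0)\Gamma z(\tau/\Delta)\big]\to
\Phi(\tau)\equiv\E\big[\mathcal E(Z_1(\tau))\,\mathcal E(Z_1(0))^*\big].
\label{eq:Phi}
\end{equation}

Finally we pass to normal order. In Eq.~(\ref{eq:normal}) we insert
$f(t)=\Delta\,h(\Delta t)e^{-i\Omega t}$ in each channel in turn, with $h$
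continuous and of compact support, and sum over the channels. The subtracted
term and the mean square of $\int f^\dagger dW$ are $O(\Delta)$, which is
negligible compared with $n$. Let $\sigma_\epsilon$ be the spectral measure of
$e^{i\Omega\tau/\Delta}G(\tau/\Delta)/\gamma n$, and $\sigma_0$ that of $\Phi$.
Then Eq.~(\ref{eq:Phi}) gives
$\int|\tilde h|^2d\sigma_\epsilon\to\int|\tilde h|^2d\sigma_0$, where $\tilde h$
is the Fourier transform of $h$. The functions $|\tilde h|^2$ span a dense
subspace of the continuous functions vanishing at infinity. The total weights
converge as well, since $G(0)=\E z^\dagger\Gamma z-{\rm tr}\,\Gamma$. Thus
$\sigma_\epsilon\to\sigma_0$ weakly, which proves our second result.

\emph{Under the conditions (a)--(d), every stationary state of the laser
satisfies}
\begin{equation}
\frac{G(0)}{\gamma n}\to1,\qquad
e^{i\Omega\tau/\Delta}\,\frac{G(\tau/\Delta)}{G(0)}\to\Phi(\tau),\qquad
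\Delta=\Big(\frac{\gamma K_N}{n}\Big)^{1/(2N-1)},
\label{eq:main}
\end{equation}
\emph{uniformly on bounded intervals of $\tau$. The function $\Phi$ is
determined by Eqs.~(\ref{eq:limit}) and (\ref{eq:Phi}), and depends only on $N$,
$\alpha$ and the $\mu_k$.}

By Appendix~\ref{app:limit}, $\Phi$ decays exponentially, so the limiting line
has a bounded, continuous density. A band much narrower than $\Delta$ therefore
holds a vanishing fraction of the power, while a band around $\Omega$ much wider
than $\Delta$ holds nearly all of it. In this sense $\Delta$ is the exact order
of the linewidth.

For $N=1$, the logarithm of $Y_1^0$ is a complex Wiener process, and
$\Phi=\exp[-(1+\alpha^2)|\tau|/4]$. This is the familiar Lorentzian of full
width $\gamma K(1+\alpha^2)/2n$. For $N\ge2$ we show in Appendix~\ref{app:limit}
that, as $\tau\to0$,
\begin{equation}
1-{\rm Re}\,\Phi(\tau)=O\big(\tau^2\ln(1/\tau)\big),\qquad
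\frac{1-{\rm Re}\,\Phi(\tau)}{\tau^2}\to\infty .
\label{eq:short}
\end{equation}
The first relation excludes a Lorentzian. The second says that the line has
infinite variance, which excludes the squared Lorentzian of the linear theory
and its higher powers.

As an example, take a ring whose two running waves are coupled by
\begin{equation}
A=\begin{pmatrix}-\gamma/2&\kappa\\ \kappa'&-\gamma/2\end{pmatrix},\qquad
0<|\kappa|<\gamma,\qquad \kappa'\to0 .
\end{equation}
Here $N=2$ and $K_2=|\kappa|^2$, so that
\begin{equation}
\Delta=(\gamma|\kappa|^2/n)^{1/3},\qquad p(y)=y^2-\mu^2,\qquad
\mu^2=\lim\kappa\kappa'/\Delta^2 .
\end{equation}
The Petermann factor is $(|\kappa|+|\kappa'|)^2/4|\kappa\kappa'|$. It would
predict the width $(1+\alpha^2)\Delta/8|\mu|^2$, which diverges at $\mu=0$,
whereas the true width remains of order $\Delta$. In the limit process, the
ratio $\xi=Y_2^0/Y_1^0$ obeys the Riccati equation
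$d\xi=(\mu^2-\xi^2)d\tau+d\beta$, known from the turbulent dispersion of
inertial particles \cite{ghw}. The instantaneous frequency is
$\Omega-\Delta({\rm Im}\,\xi+\alpha\,{\rm Re}\,\xi)$. Every higher order occurs
too: a chain of $N$ modes with one-way coupling $0<|\kappa|\le\gamma/2$
satisfies (a) and (b), with $K_N=|\kappa|^{2N-2}$.

\section{Discussion}

Reference~\cite{bs} justified Siegman's equations for a linear amplifier. We
have found that, in antinormal order, equations of this kind are exact for the
operating laser. The field feels only the vacuum noise that enters through its
losses. All other randomness is carried by the jumps of the medium. Any question
about the output of Eq.~(\ref{eq:master}) is thereby reduced to one about a
classical Markov process.

For a shared reservoir we have carried this through to the line shape. The
divergence of $K$ signals a change in the dependence on power. Relative to the
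Schawlow-Townes value, the width is enhanced by a factor that grows as
$n^{1-1/(2N-1)}$. The exponent is the one suggested by a linear amplifier, whose
intensity at an $N$-fold pole varies as the power $1-2N$ of its width. The shape
is different, however, because saturation fixes the intensity and turns the
fluctuations of the coalescing modes into frequency noise. The prediction that
is simplest to test is the cube-root law for the ring.

Our assumptions set clear limits. Equation~(\ref{eq:exact}) covers the memory of
the populations, but not that of the polarization or of the loss reservoirs. Nor
does it cover absorption that changes the state of the medium.
Equation~(\ref{eq:main}) needs the shared gain, since local saturation deforms
the mode coupling and may lead to other laws. It is a limit theorem without an
error rate, and for $N\ge2$ we have no closed form for $\Phi$. We have also not
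treated splittings that tend to zero but remain much larger than $\Delta$. For
local saturation and for such splittings, Eq.~(\ref{eq:sde}) is still an exact
starting point.

\appendix

\section{Properties of the stationary state}
\label{app:state}

Let $I=|u|^2$, and let $\mathcal G$ be the generator of $(u,x)$. Its leading
part $\mathcal G_0$ is the derivative along the flow
\begin{equation}
\dot u=\big[A+\tfrac12(1-i\alpha)gx\big]u,\qquad
\dot x=r(1-x)-sx-gxI .
\label{eq:flow}
\end{equation}
The remainder has two parts. One is the diffusion
$\epsilon\sum\Gamma_{jk}\partial^2/\partial u_j\partial u_k^*$. The other comes
from the jumps, and is bounded by $c\epsilon(1+I)$ times the largest second
derivative in $x$ over a jump. Throughout, $\epsilon$ is taken small.

We first bound the intensity from above. Emission conserves $F=I+x$ on average,
so (a) gives constants $c_0>0$ and $F_0$ with
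\begin{equation}
\mathcal GF=-u^\dagger\Gamma u+\epsilon\,{\rm tr}\,\Gamma+r(1-x)-sx
\le-c_0(F-F_0).
\end{equation}
By Eq.~(\ref{eq:exact}), the mean photon number stays bounded in time. States
with a given bound on it form a compact set in trace norm, so time averages of
the state have a stationary limit point.

For $y=\max(F-F_0,0)$ and any integer $q\ge3$, Taylor's formula and Young's
inequality give
\begin{equation}
\mathcal Gy^q\le-qc_0y^q+c\epsilon(1+y)(y+\epsilon)^{q-2}
\le-c_0y^q+c\epsilon^{q/2}.
\end{equation}
Hence $\E y^q\le c\epsilon^{q/2}$ in every stationary state. All moments of $I$
are uniformly bounded, and $\E[1+I;\,F>F_0+1]$ vanishes faster than any power of
$\epsilon$.

Next we bound the lasing component from below. Choose $d>0$ such that all other
eigenvalues of $A_0$ have $2\,{\rm Re}\,\lambda<-\gamma-2d$, and put
$b=\min(gx_0-\gamma,d)$. Rescaling a Jordan basis of $A_0$ makes its
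off-diagonal entries as small as we wish. This gives a fixed Hilbert norm in
which $R=\|\Pi u\|^2$ and $S=\|(1-\Pi)u\|^2$ obey
\begin{equation}
\mathcal G_0R\ge(gx-\gamma-b/8)R,\qquad
\mathcal G_0S\le(gx-\gamma-d)S,\qquad |\mathcal G_0S|\le cS .
\end{equation}
With $k=g/(r+s)$ we also have
$gx-\gamma+k\mathcal G_0x=gx_0-\gamma-kgxI$.

A small $R$ thus grows on average, either because the gain is unsaturated or
because it is clamped by modes with higher loss. To combine the two cases,
choose $\sigma>0$ such that $kgI\le b/2$ whenever $R,S\le\sigma$. Let $\chi(S)$
decrease smoothly from $1$ near $S=0$ to $0$ at $S\ge\sigma$. By making it vary
slowly in $\ln S$, we can arrange that $k|\chi'\mathcal G_0S|\le b/8$. Then
\begin{equation}
\phi=kx\chi(S)-\int_0^S\frac{1-\chi(S')}{S'}\,dS'
\end{equation}
satisfies, for $R\le\sigma$,
\begin{equation}
gx-\gamma+\mathcal G_0\phi
\ge\chi\,(gx_0-\gamma-kgxI)+(1-\chi)d-b/8\ge3b/8 .
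\end{equation}
We modify $\phi$ at values of $S$ incompatible with $F\le F_0+2$, so that it is
bounded together with its derivatives. The function $\tilde R=Re^\phi$ is then
comparable with $|\Pi u|^2$.

In the region $R\le\sigma$, $F\le F_0+1$ we have
$\mathcal G_0\tilde R\ge b\tilde R/4$. The diffusion acting on $R$ adds a
positive term of order $\epsilon$, by (a). The other corrections are
$O(\epsilon\tilde R^{1/2})$, hence at most
$c\sqrt\epsilon\,(\epsilon+\tilde R)$. Therefore
$\mathcal G\tilde R\ge b\tilde R/5+c_1\epsilon$ with $c_1>0$. For
$V=(\tilde R+\eta)^{-4}$ with $\eta=\epsilon/\delta$, it follows that
\begin{equation}
\mathcal GV\le-\frac{4(b\tilde R/5+c_1\epsilon)}{(\tilde R+\eta)^5}
+\frac{c\epsilon\tilde R}{(\tilde R+\eta)^6}\le-c_2V .
\end{equation}
The last step holds with some $c_2>0$ once $\delta$ is fixed so that
$c\delta\le b/5$.

In the region $R>\sigma$, $F\le F_0+1$, both $V$ and $\mathcal GV$ are bounded.
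For $F>F_0+1$, both are at most $c(1+I)\epsilon^{-4}$ in modulus. Thus
$\mathcal GV\le-c_2V+V_1$ everywhere, with $V_1\ge0$ and $\E V_1\le c$.
Stationarity gives $\E V\le c$, and optional stopping gives
\begin{equation}
\Prob\Big(\sup_{t\le T}V\ge V_0\Big)\le\frac{\E V+T\,\E V_1}{V_0}.
\end{equation}
Taking $V_0$ of order $\epsilon^{-2}$ completes the proof of
Eq.~(\ref{eq:inverse}).

Finally, consider any weak limit point of the stationary distributions. It has
compact support and is invariant under the flow (\ref{eq:flow}) with $A=A_0$. By
Eq.~(\ref{eq:inverse}), it gives no weight to $\Pi u=0$. Along the flow, $u(t)$
is a scalar multiple of $e^{tA_0}u(0)$, so by (b) its direction tends to that of
$v$ whenever $\Pi u(0)\neq0$. The limit distribution is therefore carried by the
nonzero multiples of $v$. There $\dot I=(gx-\gamma)I$, and with $x_*=\gamma/g$,
\begin{equation}
\frac{d}{dt}\big(I-I_*\ln I+x-x_*\ln x\big)=-\frac{r(x-x_*)^2}{xx_*}.
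\end{equation}
By LaSalle's principle, every trajectory with $I>0$ tends to $(I_*,x_*)$, so the
limit distribution is concentrated at these values. Together with the moment
bounds, this proves Eq.~(\ref{eq:circle}).

\section{Properties of the limit process}
\label{app:limit}

We drop the superscript of $Y^0$. Absorbing the phase of $Y_1$ into $\beta$
shows that Eq.~(\ref{eq:limit}) has the same law as the linear equation
\begin{equation}
dY=JY\,d\tau+e_NY_1\,d\beta ,
\label{eq:linear}
\end{equation}
whose It\^o and Stratonovich forms coincide. Its flow is invertible, so
$|Y(\tau)|$ is bounded away from zero in probability, uniformly in initial unit
vectors. The flow commutes with multiplication by complex numbers. Hence
$Z=\mathcal E(Y)$ is a diffusion on the sphere, with dynamics invariant under
phase rotations.

We use two standard theorems. First, suppose that the noise fields and their
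iterated brackets with each other and with the drift span every tangent space.
Then the transition density is smooth in both arguments \cite{hormander}.
Second, the support of a Stratonovich diffusion is the closure of the paths
obtained by replacing the noise with smooth controls \cite{support}.

The noise fields of Eq.~(\ref{eq:linear}) are proportional to $e_NY_1$ and
$ie_NY_1$. Up to signs, the iterated brackets of the first with $JY$ are the
derivatives at $t=0$ of
\begin{equation}
(e^{-tJ}Y)_1\;e^{tJ}e_N .
\end{equation}
For $Y\ne0$, the scalar factor solves an $N$th-order linear equation with
nonzero initial data, so its zeros are isolated. The vectors $e^{tJ}e_N$ span
$\mathbb C^N$ on any interval of $t$, since $e_N$ is cyclic for the companion
matrix. The brackets of the two fields therefore span $\mathbb C^N$ over the
reals. This property passes to the sphere, so $Z$ has a smooth transition
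density $P_\tau(Z,Z')$.

The controlled equation is $p(d/d\tau)Y_1=\varphi(\tau)Y_1$ with an arbitrary
complex function $\varphi$. Every curve $Y_1=e^{h(\tau)}$ is a solution for some
$\varphi$. By polynomial interpolation, such a curve joins any two vectors with
nonzero first components in any given time. If the first component vanishes
initially, a short free evolution makes it nonzero. Every open set is thus
reached with positive probability from every point.

Now $P_1$ is bounded below on some product of open sets $U\times U'$. The
probability of being in $U$ at time one is continuous and positive on the
compact sphere, so it is bounded below too. Hence $P_2(Z,Z')\ge c$ for all $Z$
and all $Z'\in U'$. This is Doeblin's condition. It gives a unique invariant
distribution $\nu$ and exponential convergence to it in total variation. By
uniqueness, $\nu$ is phase invariant, so $\mathcal E(Z_1)$ has mean zero and
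$\Phi$ decays exponentially.

The density $\nu(Z')=\int\nu(dZ)P_1(Z,Z')$ is smooth. It is also strictly
positive. Indeed, $\nu$ has full support, and $\int dZ\,P_1(Z,Z')>0$ by the
maximum principle for the forward equation with initial value one.

To prove Eq.~(\ref{eq:short}), let $N\ge2$ and start from $Y(0)=Z$ distributed
according to $\nu$. Since $\mathcal E$ is multiplicative on complex numbers,
\begin{equation}
1-{\rm Re}\,\Phi(\tau)=\tfrac12\,\E\big|\mathcal E(Y_1(\tau)/Z_1)-1\big|^2 .
\end{equation}
We have $|\mathcal E(y)-1|\le c\min(1,|y-1|)$ and
$Y_1(\tau)-Z_1=\int_0^\tau Y_2\,d\tau'$. Conditioning on $Z$, we can bound the
right-hand side by $c\,\E\min(1,\tau^2/|Z_1|^2)$. This is
$O(\tau^2\ln(1/\tau))$, because $\nu$ is bounded and $Z_1$ has two real
components. On the other hand, Fatou's lemma gives
\begin{equation}
\liminf_{\tau\to0}\frac{1-{\rm Re}\,\Phi(\tau)}{\tau^2}\ge\tfrac12\,
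\E\Big({\rm Im}\frac{Z_2}{Z_1}+\alpha\,{\rm Re}\frac{Z_2}{Z_1}\Big)^2 .
\end{equation}
This average diverges logarithmically at $Z_1=0$, where $\nu$ is positive.

\end{document}
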